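\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\PP}{\mathbb{P}}

\title{Asymptotic enumeration of anisotropic spiral walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anisotropic spiral walks are self-avoiding walks on the square lattice which never turn right after a horizontal step. We prove that in both of Manna's models the number of such walks with $n$ steps is $\mu^n\exp\big((1+o(1))(\log n)^3/(6\pi^2)\big)$. This disproves the stretched exponential form proposed by Guttmann and Wallace and implies that the generating functions are not D-finite. We also show that the exponents of the radius of gyration are $1$ and $1/2$, and that a typical walk turns through a total angle asymptotic to $(\log n)^2/\pi$.
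\end{abstract}

\section{Introduction}
One way to obtain tractable classes of self-avoiding walks (SAW) on the square lattice is to forbid certain pairs of consecutive steps. Some of these rules lead to directed walks, which have rational generating functions. Forbidding all right turns leads to Privman's spiral walks \cite{Pri}. These were enumerated by Bl\"ote and Hilhorst \cite{BH} and by Guttmann and Wormald \cite{GWo} in terms of integer partitions, and their number grows like $n^{-7/4}\exp(2\pi\sqrt{n/3})$.

In 1984 Manna \cite{Man} introduced two models in which the spiral constraint acts along one axis only. Denote the four unit steps by $\sE,\sN,\sW,\sS$. A \emph{three-choice walk} is a SAW without the factors $\sE\sS$ and $\sW\sN$. A \emph{two-choice walk} in addition avoids $\sN\sN$ and $\sS\sS$. We refer to both as \emph{anisotropic spiral walks} (ASW) and write $c_n$ for the number of $n$-step walks from the origin in the model under consideration. Whittington \cite{Whi} determined the growth rates $\mu=\lim c_n^{1/n}$, which are $2$ and $(1+\sqrt5)/2$, respectively. In the classification of two-step rules by Guttmann, Prellberg and Owczarek \cite{GPO}, ASWs form a universality class of their own.

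\smallskip
To our knowledge, the finer asymptotics of this class have only been estimated numerically. From series data Guttmann and Wallace \cite{GWa} proposed
\begin{equation}\label{GW}
c_n\sim \mathrm{const}\cdot\mu^n n^{\beta}e^{\alpha\sqrt n},\qquad \alpha\approx0.14,\quad\beta\approx0.9,
\end{equation}
and a size exponent $0.855\pm0.02$. The walks are elongated, so that the radius of gyration has two exponents $\nu_\parallel$ and $\nu_\perp$. Simulations by Brak, Owczarek and Soteros \cite{BOS} gave a value of about $0.95$ for $\nu_\parallel$. These authors also argued that logarithmic corrections are present and made a conjecture on the direction of the long axis. Owczarek and Rechnitzer \cite{OR} tested several non-standard scaling forms for $c_n$ against the data and presented the problem as a challenge for numerical methods.

\smallskip
In this paper we prove that in both models
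\[
\log\frac{c_n}{\mu^n}=\frac{(\log n)^3}{6\pi^2}+O\big((\log n)^2\log\log n\big).
\]
So the correction to the exponential growth is neither a power nor a stretched exponential, and \eqref{GW} fails for every choice of $\alpha$ and $\beta$. It follows that $\sum c_nt^n$ is not \emph{D-finite}, i.e.\ it satisfies no non-trivial linear differential equation with polynomial coefficients. We further prove $\nu_\parallel=1$ and $\nu_\perp=1/2$, and we determine the long axis and the total turning angle of a typical walk.

\smallskip\noindent
\textbf{Outline:} In Section \ref{Decomposition} we cut an ASW into directed pieces and approximate these by Brownian motions. Section \ref{Determinants} contains the determinant estimates which produce the constant $1/(6\pi^2)$. The asymptotic formula is proven in Section \ref{Number}, and Section \ref{Random} deals with the shape of a random ASW.

\section{Decomposition into arms}\label{Decomposition}
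We treat both models at once. A \emph{block} is a word $\sE\sN^r$ (east block) or $\sW\sS^r$ (west block), where $r\ge0$ in the three-choice model and $r\in\{0,1\}$ in the two-choice model. The ASWs are precisely the self-avoiding paths which consist of an initial vertical run of admissible length, possibly empty, and a sequence of blocks. An \emph{arm} is a maximal sequence of consecutive blocks of the same type. Its \emph{range} is its projection on the $x$-axis. Its \emph{width} is the length of the range, which equals the number of its blocks.

An arm has exactly one horizontal edge over each unit interval of its range. By self-avoidance, the vertical order of the edges of two arms is the same over all common unit intervals. So it makes sense to say that one arm lies above another. An ASW without initial vertical run is an \emph{outward spiral} if the widths of its arms strictly increase, and an \emph{inward spiral} if they strictly decrease. A \emph{spiral} is either of these, and may be empty. The following decomposition parallels that of ordinary spiral walks \cite{BH,GWo}, cf.\ also \cite{Whi}.

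\begin{lemma}\label{structure}
\begin{enumerate}
\item After its initial vertical run, the arms of an ASW form an outward spiral followed by an inward spiral.
\item Number the arms of a spiral by increasing width. Then their ranges are nested, and arm $j$ lies between the arms $j+1$ and $j+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ and $A''$ be the two neighbours of an arm $A'$ along the walk, in either order. They are joined to $A'$ by vertical runs at opposite ends of the range of $A'$. Both lie above $A'$ if $A'$ heads east, and both lie below if it heads west. Suppose that $A''$ is at least as wide as $A'$. Then $A''$ reaches the line containing the run which joins $A$ and $A'$, so it cannot lie between these two arms. Hence $A$ lies between $A'$ and $A''$. This gives the second assertion. If $A$ were also at least as wide as $A'$, then $A''$ would lie between $A'$ and $A$, a contradiction. So once the widths fail to increase they decrease strictly.
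\end{proof}

Put $z=1/2$ in the three-choice model and $z=(\sqrt5-1)/2$ in the two-choice model, so that $z=1/\mu$. A path with $l$ steps is given the \emph{weight} $z^l$. The weights of all east blocks add up to one, so
\[
\PP(\xi=r)=z^{r+1}
\]
defines a random variable $\xi$ on the admissible run lengths. If the types of the blocks are prescribed, the weight of a set of paths is its probability when the run lengths are independent copies of $\xi$. The mean $\theta$ of $\xi$ is $1$ in the three-choice model and $(3-\sqrt5)/2$ in the two-choice model. Let $\sigma^2$ be the variance. The \emph{height} of a point $(x,y)$ is
\[
H(x,y)=(y-\theta x)/\sigma .
\]
Throughout, $n$ is large and
\[
L=\log n,\qquad \Lambda=L^8,\qquad T=L^{30}.
\]
The letters $c,C$ denote positive constants depending only on the model. A quantity is \emph{negligible} if it is $O(\exp(-cL^5))$. It stays negligible after multiplication by $\exp(O(L^3))$.

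\begin{lemma}\label{coupling}
A sequence of $\ell\le n$ independent random blocks of the same type, started at the origin, can be coupled with a standard Brownian motion $B$ such that, outside an event of negligible probability, every point of the path with abscissa $\pm t$ has height within $L^5$ of $B(t)$.
\end{lemma}
\begin{proof}
The heights $H_i$ of the block ends are sums of i.i.d.\ variables with mean zero, variance one and an exponential moment. The theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} gives a coupling with
$\PP(\max_{i\le\ell}|H_i-B(i)|>C\log \ell+u)\le Ce^{-cu}$ for all $u>0$. Moreover, for fixed $\varepsilon>0$ the probability that some run length, or the oscillation of $B$ on some unit interval, exceeds $\varepsilon L^5$ is negligible.
\end{proof}

\section{Determinants and ordered Brownian paths}\label{Determinants}
For increasing $m$-tuples $s,t$ of positive reals and $\alpha>0$ let
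\[
D_\alpha(s,t)=\det\left[\left(\frac{2\sqrt{s_it_j}}{s_i+t_j}\right)^{\alpha}\right],\qquad
Q(t)=\prod_{i<j}\left(\frac{t_j-t_i}{t_j+t_i}\right)^2 .
\]
Cauchy's formula $\det[1/(s_i+t_j)]=\prod_{i<j}(s_j-s_i)(t_j-t_i)/\prod_{i,j}(s_i+t_j)$ gives $D_1(t,t)=Q(t)$. We use three more classical facts. Borchardt's identity says that $\det[(s_i+t_j)^{-2}]$ is the product of the determinant and the permanent of $[(s_i+t_j)^{-1}]$. Oppenheim's inequality \cite[Sec.~7.8]{HJ} says that $\det[a_{ij}b_{ij}]\ge\det[a_{ij}]\prod b_{ii}$ for positive semidefinite matrices. Andr\'eief's identity is
\[
\int_{v_1<\dots<v_m}\det[f_i(v_j)]\det[g_i(v_j)]\,dv=\det\Big[\int f_ig_j\Big].
\]

\begin{lemma}\label{compare}
\begin{enumerate}
\item $Q(t)\le D_{3/2}(t,t)\le m!\,Q(t)$.
\item Let $b=(b_0,\dots,b_m)$ be increasing, $s=(b_1,\dots,b_m)$ and $t=(b_0,\dots,b_{m-1})$. Then $D_{3/2}(s,t)\ge(2/\pi)^m(b_0/b_m)\,Q(b)$.
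\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Gamma(\alpha)(s_i+t_j)^{-\alpha}=\int_0^\infty e^{-s_iv}e^{-t_jv}v^{\alpha-1}dv$, the matrix defining $D_\alpha(t,t)$ is positive semidefinite. Its diagonal entries are $1$, so $D_\alpha(t,t)$ is non-decreasing in $\alpha$ by Oppenheim's inequality. All entries lie in $(0,1]$, so Borchardt's identity gives $D_2(t,t)\le m!\,Q(t)$. This proves the first assertion.

By Andr\'eief's identity,
\[
\Gamma(\alpha)^mD_\alpha(s,t)=\prod_i(2\sqrt{s_it_i})^\alpha\int_{0<v_1<\dots<v_m}\det[e^{-s_iv_j}]\det[e^{-t_iv_j}]\prod_jv_j^{\alpha-1}\,dv,
\]
and the two determinants have the same sign. Two applications of the Cauchy--Schwarz inequality yield
\begin{gather*}
D_1(s,t)^2\le(\pi/2)^mD_{1/2}(s,t)D_{3/2}(s,t),\\
D_{1/2}(s,t)^2\le D_{1/2}(s,s)D_{1/2}(t,t)\le Q(s)Q(t).
\end{gather*}
For the given tuples Cauchy's formula shows $D_1(s,t)^2=Q(s)Q(t)\cdot4b_0b_m/(b_0+b_m)^2$. The last factor is at least $b_0/b_m$, and $Q(s),Q(t)\ge Q(b)$. The second assertion follows.
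\end{proof}

The product $Q$ is the Boltzmann weight of a gas on the logarithmic scale. Namely,
\begin{equation}\label{gas}
-\log Q(t)=\sum_{i\ne j}K(\log t_i-\log t_j),\qquad K(u)=-\log\tanh\frac{|u|}2=2\sum_{r\ge1\text{ odd}}\frac{e^{-r|u|}}r,
\end{equation}
and $\int_{\mathbb R}K=\pi^2/2$. We bound its energy by the usual positivity argument of potential theory.

\begin{lemma}\label{energy}
Uniformly in $m\ge2$, $\alpha\in[1/4,1/2]$ and $t\in(0,1]^m$,
\[
Q(t)\prod_jt_j^\alpha\le\exp\Big(-\frac{2\pi}3\sqrt{2\alpha}\,m^{3/2}+O(m\log m)\Big).
\]
\end{lemma}
\begin{proof}
Let $K_*\le K$ be the sum of the terms with $r\le2m$ in \eqref{gas}. It is even, its Fourier transform is positive, $K_*(0)=O(\log m)$, and $\int K_*=\pi^2/2-O(1/m)$. Put $a=\pi\sqrt{2m/\alpha}$ and $d=\log m$. Let $\rho(u)=\alpha(a-u)/\pi^2$ on $[-d,a]$ and $\rho=0$ elsewhere. For $0\le u\le a$ we have
\[
2(K_**\rho)(u)\ge\frac{2\alpha}{\pi^2}\left((a-u)\int K_*-\int_{-\infty}^{-d}K(v)(a-v)\,dv\right)\ge\alpha(a-u)-O(1).
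\]
The resulting inequality is trivial for $u>a$. Put $u_j=-\log t_j\ge0$. The measure $\sum_j\delta_{u_j}-\rho(u)du$ has non-negative $K_*$-energy, and $\int\rho\,(K_**\rho)\le\frac{\pi^2}2\int\rho^2$. Hence
\begin{align*}
\sum_{i,j}K_*(u_i-u_j)&\ge2\sum_j(K_**\rho)(u_j)-\frac{\pi^2}{2}\int\rho^2\\
&\ge\alpha am-\alpha\sum_ju_j-\frac{\alpha^2(a+d)^3}{6\pi^2}-O(m).
\end{align*}
The diagonal terms and the terms involving $d$ are $O(m\log m)$. Finally, $\alpha am-\alpha^2a^3/(6\pi^2)=\frac{2\pi}3\sqrt{2\alpha}\,m^{3/2}$.
\end{proof}

Let $p_t(v)=(2\pi t)^{-1/2}e^{-v^2/2t}$, and let $h_t(v)=vp_t(v)/t$ be the density of the time at which Brownian motion started at $v>0$ first hits $0$. We have
\begin{equation}\label{hit}
h_t(v)\le 1/t,\qquad\int_0^\infty h_s(v)h_t(v)\,dv=(8\pi)^{-1/2}(s+t)^{-3/2}.
\end{equation}
Consider times $0<b_1<\dots<b_m$, starting values $v_1<\dots<v_m$ and end values $y\in\mathbb R^m$. Let $X_j$ be independent Brownian bridges from $(0,v_j)$ to $(b_j,y_j)$, and put
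\begin{gather*}
G_b(v,y)=\PP\big(X_j<X_{j+1}\text{ on }[0,b_j]\text{ for all }j<m\big)\prod_jp_{b_j}(v_j-y_j),\\
N_b(y)^2=\int_{0<v_1<\dots<v_m}G_b(v,y)^2\,dv,\qquad\Psi(b)=\sup_{y\le0}N_b(y)^2 .
\end{gather*}
Inequalities between vectors are meant componentwise. Such a system of paths will describe one quarter of a spiral.

\begin{lemma}\label{quarter}
\begin{enumerate}
\item If $y+y'\le0$, then $N_b(y)N_b(y')\le\Psi(b)$.
\item For $m\ge2$, the sum over all integers $1\le b_1<\dots<b_m\le n$ satisfies
\[
\sum_b\Psi(b)\le n^{m/2}\exp\Big(-\frac{2\pi}3m^{3/2}+O(m\log m)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Marginals of log-concave functions are log-concave \cite{Pre}. If the order constraints are imposed at finitely many times only, then $G_b$ is a marginal of a product of Gaussian kernels and the indicator of a convex set. Refining the set of times shows that $G_b$ is log-concave in $(v,y)$. So $N_b$ is log-concave, and $N_b(y)N_b(y')\le N_b((y+y')/2)^2\le\Psi(b)$.

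For the second assertion let $f_j(v)$ be $p_{b_j}(v-y_j)$ times the probability that a bridge from $(0,v)$ to $(b_j,y_j)$ exceeds $y_i$ at time $b_i$ for every $i<j$. We claim that
\begin{equation}\label{KM}
G_b(v,y)=\det[f_j(v_i)].
\end{equation}
By the Karlin--McGregor formula \cite{KM}, the density of $m$ non-colliding paths from $v$ to $u$ in time $b_1$ is $\det[p_{b_1}(v_i-u_j)]$. To obtain $G_b$ we set $u_1=y_1$, multiply by the function $G$ of the remaining $m-1$ paths after time $b_1$, and integrate over $y_1<u_2<\dots<u_m$. By induction the latter function is a determinant of the form \eqref{KM}. Expanding the former determinant along its first column and using Andr\'eief's identity gives \eqref{KM}.

Now let $y\le0$ and $v>0$. A path counted by $f_j(v)$ has to hit $0$, and until then the constraints hold automatically. So
\[
f_j(v)=\int_0^{b_j}h_t(v)\beta_j(t)\,dt,\qquad0\le\beta_j(t)\le(b_j-t)^{-1/2},
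\]
with $\beta_j$ independent of $v$. We insert this into \eqref{KM} and use multilinearity and Minkowski's inequality. By Andr\'eief's identity, \eqref{hit} and Lemma \ref{compare}, the squared norm of $\det[h_{t_j}(v_i)]$ is at most $m!\,Q(t)\prod t_j^{-3/2}$. Thus
\[
N_b(y)\le\sqrt{m!}\int_{\prod(0,b_j)}Q(t)^{1/2}\prod_jt_j^{-3/4}(b_j-t_j)^{-1/2}\,dt .
\]
Apply Lemma \ref{energy} to $t/n$ with $\alpha=1/2-\varepsilon$ and $\varepsilon=1/(4m)$. Since
\[
\int_0^{b_j}t^{-1+\varepsilon/2}(b_j-t)^{-1/2}dt\le Cm\,b_j^{(\varepsilon-1)/2},
\]
we obtain
\[
\Psi(b)\le\exp\Big(-\frac{2\pi}3m^{3/2}+O(m\log m)\Big)\prod_jn^{1/2-\varepsilon}b_j^{\varepsilon-1}.
\]
The estimate $\sum_{1\le l\le n}l^{\varepsilon-1}\le4mn^\varepsilon$ completes the proof.
\end{proof}

\section{The number of anisotropic spiral walks}\label{Number}
Our main result is the following.

\begin{theorem}\label{main}
In the two-choice and in the three-choice model,
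\[
c_n=\mu^n\exp\left(\frac{(\log n)^3}{6\pi^2}+O\big((\log n)^2\log\log n\big)\right).
\]
\end{theorem}
\noindent
\textbf{Remark.} \textit{i)} Lemma \ref{structure} alone bounds $c_n/\mu^n$ in terms of pairs of partitions into distinct parts, which gives $\exp(O(\sqrt n))$.\\
\textit{ii)} The exponent comes from a competition. Each reversal of direction gains a factor of about $\sqrt n$, while nesting $k$ arms costs about $\exp(-\frac{\sqrt2\pi}3k^{3/2})$. This is expressed by the function
\[
\Phi(\kappa)=\frac\kappa2-\frac{\sqrt2\,\pi}3\kappa^{3/2},\qquad\max_{\kappa\ge0}\Phi=\Phi\Big(\frac1{2\pi^2}\Big)=\frac1{12\pi^2}.
\]

\smallskip
The proof occupies the next four lemmas. We begin with the upper bound, where $n$ may be any large real number. Call a spiral \emph{wide} if all its widths lie in $[T,n]$, and \emph{narrow} if they are all less than $T$. Let $S_k$ be the total weight of the wide spirals with $k$ arms.

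\begin{lemma}\label{wide}
Uniformly in $k\le L^2$ we have $S_k\le\exp\big(L^3\Phi(k/L^2)+O(L^2\log L)\big)$.
\end{lemma}
\begin{proof}
Clearly $S_k\le4n^k$, and deleting the widest arm shows $S_k\le CnS_{k-1}$. So we may assume $k=2m+1$ with $m\ge3$. Fix the widths, the direction of the first step and whether the spiral is outward or inward. We bound the probability that the corresponding random path is self-avoiding.

\smallskip\noindent
\emph{Passage to Brownian motion.} Number the arms by increasing width. After a translation and possibly a reflection of the $x$-axis, the range $I_j$ of arm $j$ has integer endpoints $x_{j-1}$ and $x_j$, where
\[
\dots<x_2<x_0\le-T/3,\qquad T/3\le x_1<x_3<\dots,\qquad|x_j|\le n .
\]
For $2\le j<k$ let $J_j$ be the interval between $x_{j-2}$ and $x_j$, and let $\delta_j\ge1$ be its length. Apply Lemma \ref{coupling} to each arm. This yields functions $B_j$ on $I_j$ which, traversed from $x_{j-1}$ to $x_j$ in turn, form one Brownian path. Outside a negligible event, $B_j$ approximates the heights of arm $j$ within $L^7$, up to a common additive constant. We choose this constant such that $B_1(0)=0$, and write $y_0=B_1(x_0)$ and $y_j=B_j(x_j)$.

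Changing the sign of all heights if necessary, we may assume that arm $2$ lies above arm $1$. By Lemma \ref{structure} the arms are then ordered as $\dots,5,3,1,2,4,\dots$ from bottom to top. Put $U_j=(-1)^jB_j$. Outside a negligible event, self-avoidance implies the following.
\begin{itemize}
\item[(a)] $U_j\le U_{j+2}+\Lambda$ on $I_j$ for $2\le j\le k-2$, and $U_2(0),U_3(0)\ge-\Lambda$.
\item[(b)] $U_j+U_{j+1}\ge-\Lambda$ on $J_j$ for $2\le j<k$.
\item[(c)] $|U_j(x_{j-2})+U_{j+1}(x_{j-2})|\le2\Lambda\sqrt{\delta_j}$ for $2\le j<k$.
\item[(d)] $|y_j-y_{j-2}|\le2\Lambda\sqrt{\delta_j}$ for $2\le j<k$, and $|y_0|,|y_1|,|y_k|\le\Lambda n$.
\end{itemize}
Here (a) and (b) express the order of the arms. By Gaussian tail bounds we may assume the last part of (d), and also that $B_j(x_{j-2})$ and $B_{j+1}(x_{j-2})$ are within $\Lambda\sqrt{\delta_j}$ of $y_j$. This gives (c). Since arm $j-1$ lies between the arms $j$ and $j+1$, the value $y_{j-2}=B_{j-1}(x_{j-2})$ lies between those two values up to an error $\Lambda$. This gives (d).

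\smallskip\noindent
\emph{Removing} (b). Condition on the whole path except for the pieces of $U_j$ and $U_{j+1}$ over the interior of $J_j$, $2\le j<k$. This determines (c) and (d), and the remaining pieces are independent Brownian bridges. The event (b) is increasing in these bridges. The event (a) is decreasing, because the pieces of $U_{j+2}$ lie over $J_{j+1}$ and $J_{j+2}$, whose interiors do not meet $I_j$. By Pitt's theorem \cite{Pit}, increasing events of a Gaussian vector with non-negative covariances are positively correlated. Applying it on finer and finer grids shows that (a) and (b) are negatively correlated.

On $J_j$ the sum $U_j+U_{j+1}$ is a bridge with variance parameter $2$ from a value $g\le2\Lambda\sqrt{\delta_j}$ to $0$. It stays above $-\Lambda$ with probability $1-\exp(-\Lambda(g+\Lambda)_+/\delta_j)\le3\Lambda^2/\sqrt{\delta_j}$. These $k-2$ bridges are independent, so
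\begin{equation}\label{fkg}
\PP(\mathrm{a,b,c,d})\le\PP(\mathrm{a,d})\prod_{j=2}^{k-1}\frac{3\Lambda^2}{\sqrt{\delta_j}} .
\end{equation}

\noindent
\emph{Making} (a) \emph{strict.} Put $V_j=U_j-(k-j)\Lambda$ and consider the event
\begin{itemize}
\item[(a$'$)] $V_j<V_{j+2}$ on $I_j$ for $2\le j\le k-2$, and $V_2(0),V_3(0)>0$.
\end{itemize}
Adding $(k+2)\Lambda(1-3|x|/T)_+$ to every $U_j$ with $j\ge2$ maps (a) into (a$'$) and leaves all $y_j$ unchanged. The squared Cameron--Martin norm of this shift is $q=O(k^3\Lambda^2/T)=O(L^{-8})$. Under the shifted law, the logarithm of its density with respect to the original law is normal with mean $q/2$ and variance $q$. It exceeds $1$ with negligible probability. Hence
\begin{equation}\label{cm}
\PP(\mathrm{a,d})\le e\,\PP(\mathrm{a',d})+\text{negligible}.
\end{equation}

\noindent
\emph{Cutting into quarters.} Given $y=(y_0,\dots,y_k)$, the $B_j$ are independent bridges. So the density of $y$ on the event (a$'$) is a product of three factors. The factor of arm $1$ is $p_{|x_0|}(y_0)p_{x_1}(y_1)\le1$. The other two belong to the families $V_2,V_4,\dots,V_{2m}$ and $V_3,V_5,\dots,V_{2m+1}$. We cut each family at $x=0$. Its factor is then the integral over $0<v_1<\dots<v_m$ of a product of two functions $G$, one for $x\le0$ and one for $x\ge0$. By the Cauchy--Schwarz inequality it is at most the product of the two corresponding norms $N$.

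On the left, both families end at $x_2,x_4,\dots,x_{2m}$. On the right, they end at $x_1,x_3,\dots,x_{2m-1}$ and at $x_3,\dots,x_{2m+1}$, respectively. Omitting the paths which end at $x_1$ and $x_{2m+1}$ does not decrease the norms, since $\|p_t\|_2\le1$ for $t\ge1$. At each remaining endpoint the two end values satisfy $V_j(x_j)+V_{j+1}(x_j)<0$. By Lemma \ref{quarter} the density is therefore at most $\Psi(b^-)\Psi(b^+)$, where
\[
b^-=(|x_2|,|x_4|,\dots,|x_{2m}|),\qquad b^+=(x_3,x_5,\dots,x_{2m-1}).
\]
The set of $y$ defined by (d) has volume $(2\Lambda n)^3\prod_j4\Lambda\sqrt{\delta_j}$. Together with \eqref{fkg} and \eqref{cm}, this bounds the probability of self-avoidance by
\[
n^3\Lambda^{O(k)}\,\Psi(b^-)\Psi(b^+)+\text{negligible}.
\]
The widths are determined by $b^-,b^+,x_0,x_1$ and $x_k$. We sum over these with Lemma \ref{quarter} and find
\[
S_k\le n^m\exp\Big(-\frac{4\pi}3m^{3/2}+O(L^2\log L)\Big),
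\]
where the at most $4n^k$ negligible terms have been absorbed. Since $m=(k-1)/2$, this is the assertion.
\end{proof}

\begin{lemma}\label{tails}
\begin{enumerate}
\item For $k>L^2$ we have $S_k\le\exp(-kL/3)$.
\item The narrow spirals with $k$ arms have total weight at most $\exp(L^{3/2}-kL^{1/30}/3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consecutive arms of a spiral form a spiral, so $S_{k+k'}\le S_kS_{k'}$. Write $k=q\lfloor L^2\rfloor+r$ with $q\ge1$ and $0\le r<\lfloor L^2\rfloor$. Since $\Phi(1)<-0.9$ and $\max\Phi<0.1$, Lemma \ref{wide} gives $S_k\le\exp(-0.9qL^3+0.1L^3)$. The first assertion follows from $k\le2qL^2$.

Together with Lemma \ref{wide} this shows $S_k\le\exp(L^3-kL/3)$ for all $k$. We apply this bound with $n'=\exp(L^{1/30})$ in place of $n$. The threshold belonging to $n'$ is $L$, and $n'>T$. So the spirals with $i$ arms and widths in $[L,T)$ have total weight at most $\exp(L^{1/10}-iL^{1/30}/3)$. A spiral has at most $L$ arms of width less than $L$, and there are at most $2^L$ choices for their widths. The weight in question is thus at most $4\cdot2^L\exp(L^{1/10}-(k-L)L^{1/30}/3)$.
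\end{proof}

For the lower bound we construct spirals whose turning points are close to prescribed abscissae. From now on let
\[
m=\left\lfloor\frac{(L-40\log L)^2}{4\pi^2}\right\rfloor,\qquad b_0=\lceil T\rceil,\qquad b_j=\big\lceil b_{j-1}e^{\pi/\sqrt j}\,\big\rceil\quad(1\le j\le m+1),
\]
and $b=(b_0,\dots,b_m)$. Then $\log b_j=\log T+2\pi\sqrt j+O(1)$, so $b_m=O(n/L^{10})$. Moreover $e^{2\pi^2/L}\le b_j/b_{j-1}\le25$. For $i<j$ we have $\log b_j-\log b_i\ge\pi(j-i)/\sqrt j$. As $K$ decreases on $(0,\infty)$, formula \eqref{gas} gives
\[
-\log Q(b)\le2\sum_{j=1}^m\frac{\sqrt j}\pi\int_0^\infty K=\frac\pi3m^{3/2}+O(\sqrt m).
\]
Since $\sum_j\log b_j\ge\frac{4\pi}3m^{3/2}$, it follows that
\begin{equation}\label{value}
Q(b)^2\prod_{j=0}^mb_j\ge\exp\Big(\frac{L^3}{12\pi^2}-O(L^2\log L)\Big).
\end{equation}
We also put $\gamma_j=\sqrt{b_j}/L$ and $w_j=\sqrt{b_j}/L^3$. For $j\le m$ these satisfy
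\begin{equation}\label{scales}
w_j\ge L^{12},\qquad\gamma_{j+1}-\gamma_j\ge9\gamma_j/L=9Lw_j,\qquad\gamma_{j+1}\le5\gamma_j,\qquad b_j+\gamma_j^2<b_{j+1}.
\end{equation}

\begin{lemma}\label{bodies}
Let $(I_j)$ be one of the families $[-b_j,b_j]$, $0\le j\le m$, and $[-b_{j+1},b_j]$, $0\le j<m$. Let $\nu$ be the measure on families of functions $e_j:I_j\to\mathbb R$ under which they are independent Brownian paths, with initial values distributed according to Lebesgue measure. Consider the families such that each $e_j$ is non-negative, both its end values are at most $w_j$, and $e_j\le e_{j+1}$ on $I_j$. Their $\nu$-measure is at least
\[
Q(b)\prod_{j=0}^m\sqrt{b_j}\cdot\exp(-O(L^2\log L)).
\]
\end{lemma}
\begin{proof}
Write $I_j=[-s_j,t_j]$ and $\eta=L^{-12}$. Take independent Brownian excursions on the intervals $(1+\eta)I_j$. We claim that they are weakly ordered with probability at least
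\[
\det\big[(s_i+t_j)^{-3/2}\big]\prod_j(s_j+t_j)^{3/2}\ \ge\ D_{3/2}(s,t).
\]
By scaling we may ignore the factor $1+\eta$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the number of vertex-disjoint families of Dyck paths from $(-2Ms_j,0)$ to $(2Mt_j,0)$ is the determinant of the Catalan numbers with indices $M(s_i+t_j)$. Divide by the product of the diagonal entries and let $M\to\infty$. Rescaled uniform Dyck paths converge to the Brownian excursion \cite{Kai}, and being weakly ordered is a closed condition. This proves the claim.

By Lemma \ref{compare} this probability is at least $Q(b)\exp(-O(L^2))$. The value of an excursion at distance $u$ from an endpoint is distributed as the norm of a centred Gaussian vector in $\mathbb R^3$ whose coordinates have variance at most $u$. As $w_j^2=L^6\eta b_j$, the condition at the ends of $I_j$ fails with negligible probability.

Finally, the restriction of the $j$th excursion to $I_j$ has a density with respect to the $j$th factor of $\nu$. On positive paths with end values $v$ and $v'$ it equals
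\[
\sqrt{8\pi}\,\big((1+\eta)(s_j+t_j)\big)^{3/2}h_{\eta s_j}(v)h_{\eta t_j}(v'),
\]
which is at most $C\eta^{-2}b_j^{-1/2}$ by \eqref{hit}. Dividing by these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lower}
We have $z^nc_n\ge\exp\big(L^3/(6\pi^2)-O(L^2\log L)\big)$.
\end{lemma}
\begin{proof}
We first build outward spirals from long directed \emph{bodies} and short \emph{caps} joining them.

\smallskip\noindent
\emph{Bodies.} The lower body $j$, $0\le j\le m$, is a sequence of east blocks with range $[-b_j,b_j]$. The upper body $j$, $0\le j<m$, is a sequence of west blocks with range $[-b_{j+1},b_j]$. Call a system of bodies \emph{good} if their heights are within $\Lambda$ of $-(\gamma_j+e_j)$ and $\gamma_j+e_j'$, respectively, for some families $(e_j)$ and $(e_j')$ as in Lemma \ref{bodies}.

Note that $\nu$ does not depend on the end from which the paths are started. Round each initial height to that of the nearest lattice point on the appropriate vertical line. This sends Lebesgue measure to $1/\sigma$ times counting measure. Then apply Lemma \ref{coupling} to the increments. The relevant initial values have total measure at most $n^{2m+1}$, so the part on which the coupling fails is negligible. By Lemma \ref{bodies} and \eqref{value}, the good systems have total weight at least
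\begin{equation}\label{half}
\exp\big(L^3/(12\pi^2)-O(L^2\log L)\big).
\end{equation}
By \eqref{scales}, the bodies of a good system are disjoint. A body with index $j$ has $|H|\ge\gamma_j-\Lambda$ everywhere and $|H|\le\gamma_j+2w_j$ at both ends.

\smallskip\noindent
\emph{Caps.} For $0\le j<m$ we join lower body $j$ to upper body $j$ by a cap to the right of $x=b_j$. For $1\le j\le m$ we join upper body $j-1$ to lower body $j$ by a cap to the left of $x=-b_j$. A cap at $\pm b_j$ which joins lower body $i$ and upper body $i'$ is required to have width at most $\tau=\lfloor\gamma_j^2\rfloor$ and to satisfy
\begin{equation}\label{corridor}
-\gamma_{i+1}+\Lambda<H<\gamma_{i'+1}-\Lambda .
\end{equation}
By \eqref{scales} it then avoids all other caps and bodies. We claim that, for every good system, the possible caps at each place have total weight at least $c/L^2$.

A half-turn exchanges east and west blocks and changes the sign of $H$. So it suffices to treat a cap on the right, with $i,i'\in\{j-1,j\}$. Let it lead from $(b_j,y)$ to $(b_j,y')$, where $y<y'$. From these two points run independent random staircases
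\[
\sE\sN^{\xi_1}\cdots\sE\sN^{\xi_\tau}\qquad\text{and}\qquad\sN^{\xi_1'}\sE\cdots\sN^{\xi_\tau'}\sE .
\]
The second is a sequence of west blocks read backwards. We ask that the first respects the lower bound in \eqref{corridor} and ends at positive height, and that the second respects the upper bound and ends at negative height. By \eqref{scales}, each starts at distance at least $\gamma_j/L$ from its barrier, and the barriers are within $5\gamma_j$ of zero. By Lemma \ref{coupling} and the reflection principle for Brownian motion, each of the two events has probability at least $c/L$.

If both occur, there is a smallest $r\le\tau$ with $y+\xi_1+\dots+\xi_r\ge y'+\xi_1'+\dots+\xi_r'$. Decrease $\xi_r$ to the value $a\ge1$ which gives equality. Follow the first $r$ blocks of the first staircase, and return along the first $r$ blocks of the second. By the minimality of $r$ this path is self-avoiding and its first half lies below its second half. So it satisfies \eqref{corridor}, and it meets the two bodies only in its endpoints. In both models $\PP(\xi=a)\ge\frac12\PP(\xi\ge a)$. Hence the weight of each cap is at least half the probability of obtaining it, and the claim follows.

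\smallskip\noindent
\emph{Concatenation.} There are $2m\le L^2$ caps, and the starting vertex has at most $n$ possible positions. So the resulting outward spirals, up to translation, still have total weight at least \eqref{half}. Each body and each half of a cap is monotone, with width at most $2b_m$ and end heights $O(\sqrt{b_m})$. Therefore each spiral has $O(mb_m)=o(n)$ steps. It starts at abscissa $-b_0$ and ends at its maximal abscissa $b_m$.

The same construction with upper ranges $[-b_j,b_{j+1}]$ gives inward spirals. Here lower body $j$ is joined to upper body $j-1$ at $b_j$, and upper body $j$ is joined to lower body $j$ at $-b_j$. These spirals obey the same estimates. They start at abscissa $-b_m$, stay strictly to the right of it afterwards, and end at abscissa $b_0$.

Now concatenate an outward spiral, a sequence of east blocks and an inward spiral to a path with $n$ steps. It is an ASW. The three parts can be recovered, since the abscissae of the two cuts relative to the ends of the walk are known. The sequences of east blocks with exactly $l$ steps have total weight $u_l\ge z$. Indeed $u_0=1$ and $u_1=z$, and for $l\ge2$ we have $u_l=1/2$ in the three-choice model and $u_l=zu_{l-1}+z^2u_{l-2}$ in the two-choice model. So $z^nc_n$ is at least $z$ times the square of \eqref{half}.
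\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{structure}, an $n$-step ASW splits into a vertical run, two narrow spirals and two wide spirals. The vertical runs have bounded total weight. By Lemmas \ref{wide} and \ref{tails}, the narrow spirals have total weight $\exp(O(L^{3/2}))$, and the wide spirals have total weight at most $\exp(L^3/(12\pi^2)+O(L^2\log L))$. This gives the upper bound for $z^nc_n$. The lower bound is Lemma \ref{lower}.
\end{proof}

\begin{coro}
The generating functions of two-choice and of three-choice walks are not D-finite.
\end{coro}
\begin{proof}
A D-finite series $F(t)=\sum c_nt^n$ with integer coefficients and positive radius of convergence is a $G$-function. By theorems of Chudnovsky and Katz, the minimal differential equation of a $G$-function has only regular singular points, see \cite{DGS}. So $F(t)=O((z-t)^{-A})$ for some $A$ as $t\uparrow z$. Taking $t=z(1-1/n)$ gives $z^nc_n=O(n^A)$, which contradicts Theorem \ref{main}.
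\end{proof}

\section{Random anisotropic spiral walks}\label{Random}
The \emph{turning angle} of a walk is $\pi/2$ times the number of left turns minus $\pi/2$ times the number of right turns. Let $R_\parallel$ and $R_\perp$ be the radii of gyration in the direction $(1,\theta)$ and in the orthogonal direction, i.e.\ the standard deviations of the corresponding coordinates of the $n+1$ vertices.

\begin{theorem}\label{shape}
In both models, a uniformly chosen $n$-step ASW has the following properties with probability $1-O(\exp(-(\log n)^2))$.
\begin{enumerate}
\item It has $(1+o(1))(\log n)^2/\pi^2$ arms, and its turning angle is $(1+o(1))(\log n)^2/\pi$.
\item Its radii of gyration satisfy
\[
\frac{cn}{(\log n)^2}\le R_\parallel\le n,\qquad\frac{\sqrt n}{(\log n)^3}\le R_\perp\le\sqrt n\,(\log n)^3 .
\]
\end{enumerate}
In particular $\mathbb ER_\parallel^2=n^{2+o(1)}$ and $\mathbb ER_\perp^2=n^{1+o(1)}$, that is, $\nu_\parallel=1$ and $\nu_\perp=1/2$.
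\end{theorem}
\begin{proof}
Split the walk as in the proof of Theorem \ref{main} and divide weights by $z^nc_n$. By Lemma \ref{tails}, the probability that a narrow part has more than $L^{2-1/60}$ arms is at most $\exp(O(L^2\log L)-L^{2+1/60}/3)$. We have $\Phi''\le-1$ on $(0,1]$. So by Lemmas \ref{wide} and \ref{tails}, the probability that the number of arms of a wide part differs from $L^2/(2\pi^2)$ by more than $L^{2-1/60}$ is at most $\exp(-cL^{3-1/30})$. Between consecutive horizontal steps the direction turns by a total of $0$ within an arm, and by $\pi$ from one arm to the next. A walk with $k$ arms thus has turning angle $\pi k+O(1)$. This proves the first assertion.

For the second we may assume $k\le L^2$. We may also assume that the initial vertical run has at most $L^6$ steps, since the other walks have negligible weight. There are $\exp(O(L^3))$ choices for this run, the first horizontal step and the widths. It therefore suffices to show that, for each choice, independent run lengths produce an $n$-step walk violating the bounds with negligible probability. Since $\theta\le1$, a Chernoff bound disposes of the choices with fewer than $n/3$ blocks.

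By Lemma \ref{coupling}, outside a negligible event all heights are $O(L^{5/2}\sqrt n)$. The coordinate orthogonal to $(1,\theta)$ is a constant multiple of $H$, which gives the upper bound on $R_\perp$.

Next choose $\lfloor L^5\rfloor$ disjoint groups of $g=\lfloor n/(4L^5)\rfloor$ consecutive blocks, each within one arm. By Donsker's theorem, with probability at least $1/2$ the heights $H_i$ of the block ends in a group satisfy $\min_a\sum_i(H_i-a)^2\ge cg^2$. The groups are independent, so outside a negligible event this holds for a quarter of them. Hence $R_\perp^2\ge cL^5g^2/n\ge cn/L^5$.

Finally, there are at least $n/3$ block ends, and each abscissa is taken by at most $k$ of them. So the standard deviation of the abscissae of the vertices is at least $cn/k$. As $x+\theta y=(1+\theta^2)x+\theta\sigma H$, we obtain $R_\parallel\ge cn/L^2$. Both radii are always at most $n$, and the exceptional probability is smaller than any power of $n$. The statement on expectations follows.
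\end{proof}
\noindent
\textbf{Remark.} The long axis has slope $\theta$, which is $1$ for three-choice walks and $(3-\sqrt5)/2$ for two-choice walks.

\section{Conclusion}
We have determined the leading correction to the exponential growth of anisotropic spiral walks, together with the exponents of their radius of gyration. The constants $1/(6\pi^2)$ and $1/\pi$ are the same for both models, in agreement with the view that these lie in one universality class \cite{GWa,GPO}. Numerically the correction is hard to recognise. At $n=100$, for instance, $(\log n)^3/(6\pi^2)$ is about $1.6$, while $0.14\sqrt n=1.4$.

Several finer questions remain open. Our estimates lose a power of $\log n$ for each arm, so they do not identify the second term of $\log(c_n/\mu^n)$ or the exact logarithmic factors in $R_\parallel$ and $R_\perp$. Theorem \ref{shape} also gives no lower bound on the distance between the two endpoints, which lie at the centres of the two spirals. We expect this distance to be $n^{1-o(1)}$ as well.

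\end{document}
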